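\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}

\title{A short proof of convergence to equilibrium for the discrete
  coagulation-fragmentation equations with detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of Ca\~nizo's theorem on the
  discrete coagulation-fragmentation equations with detailed balance:
  a solution converges strongly to the equilibrium with its own mass
  when that mass is at most critical, and weakly to the critical
  equilibrium otherwise. The proof rests on one estimate of the
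  coagulation flux and on the triangle inequality. It applies to every
  mass-conserving solution, and needs no moment of the initial data
  other than the mass.
\end{abstract}

\section{Introduction}

The discrete coagulation-fragmentation (DCF) equations describe a
population of clusters which merge in pairs and split in two. If
$c_j(t)$ is the concentration of clusters of size $j$, they read
\begin{equation}
  \label{eq:DCF}
  \frac{d}{dt} c_j =
  \frac12 \sum_{k=1}^{j-1} W_{j-k,k} - \sum_{k=1}^{\infty} W_{j,k},
  \qquad j \geq 1,
\end{equation}
with
\[
  W_{i,j} := a_{i,j} c_i c_j - b_{i,j} c_{i+j}.
\]
The coefficients $a_{i,j}$ and $b_{i,j}$ are the rates of coagulation
and fragmentation, and $\rho := \sum_i i c_i$ is the \emph{mass}.

Under detailed balance, equilibria exist only up to a \emph{critical
  mass} $\rho_s$. One expects a solution to put as much of its mass as
it can into an equilibrium, and to send only the excess to ever larger
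clusters. This was proved for the Becker-D\"oring equations in
\cite{BCP86,BC88}, and for the generalized Becker-D\"oring equations in
\cite{CdC94,dC98,C05}. Ca\~nizo \cite[Theorems 1.1 and 4.1]{C07}
obtained it for the full system \eqref{eq:DCF}, for a class of
coefficients containing
\[
  a_{i,j} = i^\lambda + j^\lambda,
  \qquad
  b_{i,j} = a_{i,j} \exp\big( (i+j)^\mu - i^\mu - j^\mu \big)
\]
with $0 \leq \lambda < 1$ and $0 < \mu < 1$. Our purpose is to give a
simpler proof of his theorem, in the following form:

\begin{thm}
  \label{thm:intro}
  Assume hypotheses \ref{hyp:growth}--\ref{hyp:small} below, and let
  $c$ be any mass-conserving solution of \eqref{eq:DCF}, with mass
  $\rho$.
  \begin{itemize}
  \item For $\rho \leq \rho_s$, the solution tends to the unique
    equilibrium of mass $\rho$ strongly, that is, in the norm
    $\sum_i i \abs{c_i}$.
  \item For $\rho > \rho_s$, it tends to the unique equilibrium of mass
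    $\rho_s$ weakly, that is, component by component.
  \end{itemize}
\end{thm}

All our hypotheses are among those of \cite{C07}. That paper also
requires two growth bounds on $b_{i,j}$ and a finite initial moment of
order at least $\max\{2-\lambda, 1+\lambda\}$, and it works with
solutions obtained as limits of finite systems. These restrictions are
not needed here. We do not treat the rate of convergence, for which see
\cite{C07,CEL17}.

The proof in \cite{C07} has four parts: an H-theorem, justified through
the propagation of higher moments; weak convergence to some
equilibrium, obtained from it as in \cite{CdC94}; a bound on the growth
of the moment of order $2-\lambda$; and a functional inequality which
controls the missing mass by that moment and the dissipation. Later
entropy arguments use logarithmic Sobolev inequalities. Ca\~nizo, Einav
and Lods \cite{CEL17} do so for subcritical mass. Scholten \cite{S26}
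does so for the two-component Becker-D\"oring system, where all
reactions involve a monomer, and also improves the assumptions for the
one-component system.

The argument below uses none of these results, and has two steps. The
first is to bound the coagulation flux across the size $N$, on average
over $N \leq R$, by $C R^{\lambda-1}$. This one bound shows both that
the relative energy decreases and that mass needs a time of order
$R^{1-\lambda}$ to get past the size $R$. In the second step we look at
the solution at times when the dissipation is $o(1/t)$. There the
triangle inequality gives, in the limit,
\[
  (z_s - c_1) \times (\text{escaped mass}) \leq 0,
\]
where $z_s$ is the critical monomer concentration. This identifies the
limit along these times, for all values of $\rho$ at once, and the
monotonicity of the energy extends the convergence to all times.

Several of the ideas are borrowed. The free energy comes from
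\cite{BCP86}, as does the observation behind our estimate of its tail;
the relative form is that of \cite{JN03}. Truncating it in size is
standard \cite{CdC94,C07}. From \cite{C07} we take the idea of keeping
only the monomer reactions in the dissipation and playing them against
the divergence of $\int dt/t$. The square-root form of the dissipation
appears in \cite{CEL17}. The closest strategy is that of \cite{S26},
which also matches the escape time $R^{1-\lambda}$ with the dissipation
on sizes below $R$ in order to show that the relative energy tends to
zero. Our contribution is the elementary way of carrying out the two
steps, for the full DCF equations.

Section \ref{sec:prelim} fixes the setting. The flux estimate is proved
in section \ref{sec:flux} and the theorem in section
\ref{sec:convergence}. An appendix recalls the short proof that
solutions are positive.

\section{Preliminaries}
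\label{sec:prelim}

\subsection{Definitions and hypotheses}

\begin{dfn}
  \label{dfn:solution}
  By a \emph{solution} we mean a sequence of locally absolutely
  continuous functions $c_i : [0,\infty) \to [0,\infty)$, $i \geq 1$,
  such that for almost every $t$ the series $\sum_j a_{i,j} c_j$ and
  $\sum_j b_{i,j} c_{i+j}$ converge for all $i$ and \eqref{eq:DCF}
  holds. It is \emph{mass-conserving} if $\sum_i i c_i(t)$ is finite
  and independent of $t$. An \emph{equilibrium} is a constant solution
  of finite mass.
\end{dfn}

\begin{hyp}[Growth of the coagulation rate]
  \label{hyp:growth}
  The coefficients are nonnegative and symmetric, and there are $K > 0$
  and $0 \leq \lambda < 1$ with $a_{i,j} \leq K (i^\lambda + j^\lambda)$
  for all $i,j$.
\end{hyp}

\begin{hyp}[Detailed balance]
  \label{hyp:db}
  We have $a_{i,j} Q_i Q_j = b_{i,j} Q_{i+j}$ for all $i,j$, where the
  $Q_i$ are positive numbers and $Q_1 = 1$.
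\end{hyp}

\begin{hyp}[Critical concentration]
  \label{hyp:zs}
  $Q_i^{1/i} \to 1/z_s$, where $0 < z_s < \infty$.
\end{hyp}

\begin{hyp}[Monotonicity]
  \label{hyp:monotone}
  $Q_i z_s^i$ is nonincreasing in $i$. Equivalently,
  $\kappa_i := Q_i/Q_{i+1} \geq z_s$ for all $i$.
\end{hyp}

\begin{hyp}[Coagulation with monomers]
  \label{hyp:small}
  There is $K_1 > 0$ with $a_{i,1} \geq K_1 i^\lambda$ for all $i$.
\end{hyp}

\subsection{Solutions and equilibria}

The solutions considered in \cite{C07} are those constructed by Ball
and Carr \cite{BC90}. They conserve mass
\cite[Proposition 2.2]{C07}, so theorem \ref{thm:intro} applies to
them. We will not use their construction.

From now on we assume hypotheses \ref{hyp:growth}--\ref{hyp:small} and
fix a mass-conserving solution $c$. The case $\rho = 0$ is trivial, so
we suppose $\rho > 0$. Then $0 < c_i(t) \leq \rho$ for all $i \geq 1$
and $t > 0$ (see the appendix). Put
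\[
  G(y) := \sum_{i \geq 1} i\, Q_i y^i,
  \qquad
  \rho_s := G(z_s) \in (0,\infty].
\]
By hypothesis \ref{hyp:zs}, $G$ is infinite for $y > z_s$ and is an
increasing bijection from $[0,z_s]$ onto $[0,\rho_s]$. We define
$z \in (0,z_s]$ and the expected limit $\bar c$ by
\begin{equation}
  \label{eq:z}
  G(z) = \min\{\rho,\rho_s\},
  \qquad
  \bar c_i := Q_i z^i.
\end{equation}
All the $W_{i,j}$ vanish at $\bar c$, so $\bar c$ is an equilibrium.

\subsection{Lyapunov functional}

The \emph{relative energy} and the (reduced) \emph{dissipation} of the
solution are
\begin{align*}
  F(t) &:= \sum_{i \geq 1} f_i(c_i(t)),
  \qquad f_i(x) := x \log \frac{x}{\bar c_i} - x + \bar c_i,
  \\
  D(t) &:= \sum_{i \geq 1} i^\lambda
  \Big( \sqrt{c_1(t) c_i(t)} - \sqrt{\kappa_i c_{i+1}(t)} \Big)^2.
\end{align*}
Each $f_i$ is convex and nonnegative on $[0,\infty)$, and vanishes only
at $\bar c_i$. We write $F_N$ for the part of $F$ with $i \leq N$,
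$D_N$ for the part of $D$ with $i < N$, and
$m_N := \sum_{i \leq N} i c_i$.

Set $\ell_i := \frac1i \log (\rho/\bar c_i) \geq 0$. Hypothesis
\ref{hyp:zs} gives $\ell_i \to \log(z_s/z)$, so
$L := 1 + \sup_i \ell_i$ is finite. Since $c_i \leq \rho$,
\begin{equation}
  \label{eq:f-bound}
  \log \frac{c_i}{\bar c_i} \leq i \ell_i,
  \qquad
  f_i(c_i) \leq \ell_i\, i c_i + \bar c_i.
\end{equation}
In particular $0 \leq F \leq (L+1)\rho$.

\section{Flux estimate}
\label{sec:flux}

Everything we need from the evolution is contained in the next
statement, where $C := 2K(L+1)\rho^2$.

\begin{prp}
  \label{prp:estimates}
  For every $t \geq 0$ and every integer $R \geq 1$,
  \begin{equation}
    \label{eq:confinement}
    m_R(t) \geq \frac1R \sum_{N=1}^R m_N(0) - C\, t R^{\lambda-1},
  \end{equation}
  and for all $0 < s < t$,
  \begin{equation}
    \label{eq:energy}
    F(t) + 2K_1 \int_s^t D \leq F(s).
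  \end{equation}
\end{prp}

Both inequalities come from a bound on the following weighted
coagulation flux across the size $N$:
\[
  \Phi_N := \sum_{i \leq N < i+j} a_{i,j}\, p_i\, c_j,
  \qquad
  p_i := \bar c_i + L\, i c_i.
\]

\begin{lem}
  \label{lem:flux}
  At all times, $\frac1R \sum_{N=1}^R \Phi_N \leq C R^{\lambda-1}$.
\end{lem}

\begin{proof}
  A pair $(i,j)$ contributes only if $i \leq R$, and then for at most
  $\min\{j,R\}$ values of $N$. This minimum is bounded both by $j$ and
  by $j^{1-\lambda} R^\lambda$, so
  \[
    \min\{j,R\}\, a_{i,j}
    \leq K \min\{j,R\} (R^\lambda + j^\lambda)
    \leq 2K j R^\lambda.
  \]
  Multiply by $p_i c_j$ and sum, using $\sum_i p_i \leq (L+1)\rho$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prp:estimates}]
  At almost every time, \eqref{eq:DCF} and the symmetry of $W_{i,j}$
  give, for any real numbers $g_1,\dots,g_N$,
  \[
    \sum_{i \leq N} g_i \frac{dc_i}{dt}
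    + \frac12 \sum_{i+j \leq N} (g_i + g_j - g_{i+j}) W_{i,j}
    = - \sum_{i \leq N < i+j} g_i W_{i,j}.
  \]
  If the $g_i$ are nonpositive, the fragmentation terms on the right
  are nonpositive and can be dropped. Hence, whenever $g_i \leq 0$ and
  $\abs{g_i} c_i \leq p_i$,
  \begin{equation}
    \label{eq:test}
    \sum_{i \leq N} g_i \frac{dc_i}{dt}
    + \frac12 \sum_{i+j \leq N} (g_i + g_j - g_{i+j}) W_{i,j}
    \leq \Phi_N.
  \end{equation}

  First take $g_i := -i$. Then \eqref{eq:test} reads
  $-\frac{d}{dt} m_N \leq \Phi_N$, so for $N \leq R$
  \[
    m_R(t) \geq m_N(t) \geq m_N(0) - \int_0^t \Phi_N.
  \]
  Averaging over $N \leq R$ and using lemma \ref{lem:flux} gives
  \eqref{eq:confinement}.

  Next take $g_i := \log(c_i/\bar c_i) - L i$. This is nonpositive by
  \eqref{eq:f-bound}, and
  \[
    \abs{g_i} c_i = c_i \log(\bar c_i/c_i) + L\, i c_i \leq p_i
  \]
  because $\log u \leq u$. The first sum in \eqref{eq:test} is now the
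  derivative of $F_N - L m_N$, which is absolutely continuous on
  $[s,t]$ since the $c_i$ are positive there. For the second sum, put
  $u := c_i c_j$ and $v := Q_i Q_j c_{i+j}/Q_{i+j}$. By detailed
  balance,
  \[
    (g_i + g_j - g_{i+j}) W_{i,j}
    = a_{i,j} (u-v) \log \frac{u}{v}
    \geq 4 a_{i,j} \big( \sqrt u - \sqrt v \big)^2,
  \]
  the last step being the Cauchy-Schwarz inequality for
  $\int_v^u x^{-1/2}\,dx$. We keep only the terms with $j = 1$, use
  hypothesis \ref{hyp:small}, and integrate in time:
  \[
    F_N(t) - F_N(s) - L \big( m_N(t) - m_N(s) \big)
    + 2K_1 \int_s^t D_N
    \leq \int_s^t \Phi_N.
  \]
  By conservation of mass and monotone convergence, the left side tends
  to $F(t) - F(s) + 2K_1 \int_s^t D$ as $N \to \infty$. Its average
  over $N \leq R$ therefore has the same limit as $R \to \infty$. The
  average of the right side tends to $0$ by lemma \ref{lem:flux}, and
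  \eqref{eq:energy} follows.
\end{proof}

\section{Convergence to equilibrium}
\label{sec:convergence}

We can now prove the precise form of theorem \ref{thm:intro}.

\begin{thm}
  \label{thm:main}
  Assume hypotheses \ref{hyp:growth}--\ref{hyp:small}. Let $c$ be a
  mass-conserving solution with mass $\rho > 0$, and let $\bar c$ be
  given by \eqref{eq:z}. Then $c_i(t) \to \bar c_i$ as $t \to \infty$,
  for every $i$. If $\rho \leq \rho_s$, then also
  \[
    \sum_{i \geq 1} i \abs{c_i(t) - \bar c_i} \to 0.
  \]
\end{thm}

Applied to a constant solution, this shows that every nonzero
equilibrium is of the form \eqref{eq:z}, which is the uniqueness
asserted in theorem \ref{thm:intro}. We first find the limit along one
sequence of times.

\begin{prp}
  \label{prp:sequence}
  There are times $t_n \to \infty$ such that $c_i(t_n) \to \bar c_i$
  for every $i$.
\end{prp}

\begin{proof}
  By \eqref{eq:energy}, $D$ is integrable on $(1,\infty)$. Since $1/t$
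  is not, we can choose $t_n \geq n$ with $t_n D(t_n) \leq n^{-2}$. Let
  $R_n := \lceil (n t_n)^{1/(1-\lambda)} \rceil$, so that
  $n t_n \leq R_n^{1-\lambda} \leq 2 n t_n$. Then
  \begin{equation}
    \label{eq:good}
    R_n^{1-\lambda} D(t_n) \to 0
    \qquad \text{and} \qquad
    m_{R_n}(t_n) \to \rho.
  \end{equation}
  The second limit follows from \eqref{eq:confinement}, because
  $t_n R_n^{\lambda-1} \leq 1/n$ and $m_N(0) \to \rho$ as
  $N \to \infty$.

  Passing to a subsequence, we may suppose that $c_1(t_n) \to y$. Each
  term of $D(t_n)$ tends to $0$, so $c_i(t_n) \to Q_i y^i$ by induction
  on $i$. Fatou's lemma gives $G(y) \leq \rho$, and hence
  $y \leq z_s$. We have to show that $y = z$.

  For $2 \leq k < R$, the triangle inequality in $\ell^2$ and the bound
  $i \leq R^{1-\lambda} i^\lambda$ for $i < R$ give
  \[
    \Big( \sum_{k \leq i < R} i\, \kappa_i c_{i+1} \Big)^{1/2}
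    \leq
    \Big( c_1 \sum_{k \leq i < R} i\, c_i \Big)^{1/2}
    + \big( R^{1-\lambda} D \big)^{1/2}.
  \]
  On the left, $\kappa_i \geq z_s$ and $i \geq \frac{k}{k+1}(i+1)$.
  Therefore
  \[
    \Big( \frac{k}{k+1}\, z_s\, (m_R - m_k) \Big)^{1/2}
    \leq
    \big( c_1 (\rho - m_{k-1}) \big)^{1/2}
    + \big( R^{1-\lambda} D \big)^{1/2}.
  \]
  Take $t = t_n$ and $R = R_n$. Letting $n \to \infty$ with the help of
  \eqref{eq:good}, and then $k \to \infty$, we obtain
  \[
    z_s \big( \rho - G(y) \big) \leq y \big( \rho - G(y) \big).
  \]
  As $y \leq z_s$ and $G(y) \leq \rho$, this forces $y = z_s$ or
  $G(y) = \rho$. In both cases $G(y) = \min\{\rho,\rho_s\}$, that is,
  $y = z$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
  By \eqref{eq:f-bound}, for every $k$,
  \[
    F \leq F_k + (\rho - m_k) \sup_{i > k} \ell_i
    + \sum_{i > k} \bar c_i.
  \]
  At the times of proposition \ref{prp:sequence} we have
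  $F_k(t_n) \to 0$ and $m_k(t_n) \to \sum_{i \leq k} i \bar c_i$.
  Letting $n \to \infty$ and then $k \to \infty$,
  \[
    \limsup_{n \to \infty} F(t_n)
    \leq \big( \rho - G(z) \big) \log \frac{z_s}{z} = 0,
  \]
  since one of the two factors vanishes by \eqref{eq:z}. As $F$ is
  nonincreasing, $F(t) \to 0$ as $t \to \infty$. Thus
  $f_i(c_i(t)) \to 0$, and so $c_i(t) \to \bar c_i$, for every $i$.

  If $\rho \leq \rho_s$, then $c(t)$ and $\bar c$ have the same mass,
  and
  \[
    \sum_{i \geq 1} i \abs{c_i(t) - \bar c_i}
    = 2 \sum_{i \geq 1} i \big( \bar c_i - c_i(t) \big)_+ \to 0
  \]
  by dominated convergence.
\end{proof}

\begin{rem}
  The theorem also holds for $\lambda = 1$. The terms
  $R^{-1} \min\{j,R\}\, a_{i,j} p_i c_j$, $i \leq R$, in the proof of
  lemma \ref{lem:flux} are then bounded by $2K j p_i c_j$, and each
  tends to $0$ as $R \to \infty$. So the averaged flux is bounded by
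  $C$ and tends to $0$ at each time, which is enough for
  \eqref{eq:energy}. The first limit in \eqref{eq:good} no longer
  involves $R_n$, and the second is obtained by taking $R_n$ large. The
  rest of the proof is unchanged.
\end{rem}

\section{Appendix: Positivity of solutions}

We show that $c_i(t) > 0$ for all $i \geq 1$ and $t > 0$ when
$\rho > 0$. This is well known \cite{C92,CdC94}.

Since $a_{i,j} \leq 2Kij$, the loss terms in the equation for $c_i$ add
up to at most $A_i c_i$, where
$A_i := 2Ki\rho + \frac12 \sum_{k < i} b_{i-k,k}$. Keeping two of the
gain terms,
\[
  \frac{d}{dt} \big( e^{A_i t} c_i \big)
  \geq e^{A_i t}
  \Big( b_{i,1} c_{i+1} + \frac12 a_{i-1,1} c_{i-1} c_1 \Big)
  \geq 0,
\]
where the second term is absent for $i = 1$. All $a_{i,1}$ and
$b_{i,1}$ are positive, by hypotheses \ref{hyp:db} and \ref{hyp:small}.
Some $c_k(0)$ is positive, and then $c_k$ remains positive. The first
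gain term shows successively that $c_{k-1},\dots,c_1$ are positive for
$t > 0$, and the second does the same for $c_{k+1}, c_{k+2}, \dots$

\end{document}
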